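# A short proof of the formality theorem for quantizations of Lie bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkulov proved that every universal quantization of Lie bialgebras lifts to an $L_\infty$-quasi-isomorphism from the big bracket Lie algebra of a graded vector space $V$ to the Gerstenhaber–Schack complex of $S(V)$. We give an elementary proof in full generality. Beyond the facts that define the objects in the statement, it needs only the Koszul complex of a polynomial ring.

## 1. Introduction

### Known results

The theorem is due to Merkulov [Me]. The simplest previous proof that we know is by Merkulov and Willwacher [MW]. Both proofs construct a prop of polydifferential operators and lift a quantization along a resolution. Both rest on two separate theorems.

* The prop of Lie bialgebras is Koszul. Markl and Voronov [MaVo] proved this with Kontsevich's $\frac12$-props. Other proofs are in [Va, Kh].
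* The polydifferential Gerstenhaber–Schack complex has the expected cohomology and is quasi-isomorphic to the full complex [Me2].

Related $E_3$-formality results appear in [HL, GY]. They do not concern lifting a prescribed quantization.

### What is new

Only the proof is new. It uses neither of the two theorems above, and no lemma of [Me] or [MW].

1. **Polydifferential props are not needed.** Universal operations on $S(V)$ are just matrices of graphs. A single convolution untwists the full Gerstenhaber–Schack complex and gives its cohomology (Lemma 2).
2. **Koszul duality for props and $\frac12$-props is not needed.** We prove the required vanishing directly, by cancelling certain vertices against certain edges (Lemma 1).
3. **The quasi-isomorphism property follows from one evaluation of the Hochschild differential** (§5, Step 4). In [Me] it is deduced from particular terms in the differential of Markl's resolution. We need only the linearisation of that differential.

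We keep one step of the earlier proofs, the inductive lifting (§5, Step 1). The matrices are a dg version of the formalism of Enriquez and Etingof [EE]. Counting directed paths, as in Lemma 1, is Kontsevich's idea; see [MaVo].

## 2. The statement

The ground field $K$ has characteristic zero. Spaces are $\mathbb Z$-graded, products are taken degreewise, and Koszul signs are understood. An operation of type $(m,n)$ has $m$ inputs and $n$ outputs.

Let $V$ be any graded vector space. Let $A=S(V)$ be its symmetric Hopf algebra, with $V$ primitive, and write $\rho_0=(\mu,\Delta)$ for its product and coproduct. Their iterates are $\mu^{(m)}:A^{\otimes m}\to A$ and $\Delta^{(n)}:A\to A^{\otimes n}$.

Let $\iota:\Lambda^mV\to A^{\otimes m}$ be the inclusion of the antisymmetric tensors in $V^{\otimes m}$. Let $\pi:A^{\otimes m}\to\Lambda^mV$ be the projection onto $V^{\otimes m}$ followed by antisymmetrisation, so that $\pi\iota=1$. We write $v_1\wedge\dots\wedge v_m=\pi(v_1\otimes\dots\otimes v_m)$. Put
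$$
\mathfrak l=\prod_{m,n\ge1}\operatorname{Hom}(\Lambda^mV,\Lambda^nV)[2-m-n],\qquad
\mathfrak g=\prod_{m,n\ge1}\operatorname{Hom}(A^{\otimes m},A^{\otimes n})[2-m-n],
$$
and denote the factors by $\mathfrak l_{m,n}$ and $\mathfrak g_{m,n}$. These are the deformation complexes $\mathfrak l_V[2]$ and $\mathfrak{gs}(\mathcal O_V,\mathcal O_V)$ of [Me].

We describe $L_\infty$-structures by their Maurer–Cartan elements over *test algebras*. These are finite-dimensional commutative dg algebras $R=K\oplus\mathfrak m$ with $\mathfrak m$ a nilpotent dg ideal. Graded antisymmetric maps $F_k$ of degree $1-k$ form an $L_\infty$-morphism if and only if $x\mapsto\sum_kF_k(x,\dots,x)/k!$ preserves Maurer–Cartan elements over every $R$. Indeed, the Chevalley–Eilenberg coalgebra is the union of its finite-dimensional dg subcoalgebras, and one tests on the tautological elements over their duals.

### 2.1. Graphs and the Lie algebra $\mathfrak l$

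Let $\mathsf G$ be the dg prop of homotopy Lie bialgebras. It is free on corollas $\kappa_{m,n}$, where $m,n\ge1$ and $m+n\ge3$. The corolla $\kappa_{m,n}$ has type $(m,n)$ and degree $3-m-n$, and is antisymmetric in its inputs and in its outputs.

Thus $\mathsf G(r,s)$ is spanned by directed graphs without directed cycles, with $r$ labelled input legs and $s$ labelled output legs. Every vertex has an input, an output, and valence at least three. Graphs may be disconnected and may contain strands without vertices. The differential $\delta$ is the signed sum of all ways of splitting one vertex into two vertices joined by one edge.

The graphs of degree $0$ are the trivalent ones, and all others have negative degree. The prop $H^0(\mathsf G)$ is the prop of Lie bialgebras, whose defining relations are $\delta\kappa_{3,1}$, $\delta\kappa_{2,2}$ and $\delta\kappa_{1,3}$.

The *weight* of a graph is $w=\sum_v(\text{valence}(v)-2)$. It is preserved by $\delta$. The weight $w$ part $\mathsf G_w(r,s)$ is finite-dimensional, and
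$$
\text{degree}=\#\text{vertices}-w,\qquad \mathsf G_w(r,s)=0\ \text{ if }|r-s|>w. \tag{1}
$$

The *big bracket* $\{\,,\}$ on $\mathfrak l$ is the commutator of composition along one edge. Write an element of $(\mathfrak m\otimes\mathfrak l)^1$ as $(D,\gamma)$, where $D$ is its $(1,1)$-component. The Maurer–Cartan equation says that $d_R+D$ is a differential on $R\otimes V$, and that $\kappa_{m,n}\mapsto\gamma_{m,n}$ is an $R$-linear action of the dg prop $\mathsf G$ on this complex.

### 2.2. The $L_\infty$-algebra $\mathfrak g$

The Gerstenhaber–Schack differential [GS] is the total differential $d_{GS}$ of a bicomplex with differentials $b$ and $b'$. For $f$ of type $(m,n)$,
$$
\begin{aligned}
(bf)(a_0,\dots,a_m)={}&\Delta^{(n)}(a_0)\,f(a_1,\dots,a_m)+\sum_{i=1}^m(-1)^if(a_0,\dots,a_{i-1}a_i,\dots,a_m)\\
&+(-1)^{m+1}f(a_0,\dots,a_{m-1})\,\Delta^{(n)}(a_m).
\end{aligned}\tag{2}
$$
The differential $b'$ is the mirror image of $b$: exchange inputs with outputs and $\mu$ with $\Delta$.

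As in [Me], fix a minimal resolution $(\mathsf B_\infty,\partial)$ of the prop $\mathsf B$ of bialgebras. It defines $L_\infty$-brackets $\ell_k$ on $\mathfrak g$ as follows. An element $(D,\rho-\rho_0)$ of $(\mathfrak m\otimes\mathfrak g)^1$ is Maurer–Cartan when $d_R+D$ is a differential on $R\otimes A$ and $\rho$ is an $R$-linear action of $\mathsf B_\infty$ on this complex. This puts an $L_\infty$-structure on the Gerstenhaber–Schack complex because of the following two facts. We use nothing else about $\mathsf B_\infty$.

**(B1)** [Ma] The prop $\mathsf B_\infty$ is free on generators $\xi_{m,n}$ without symmetries, of type $(m,n)$ and degree $3-m-n$, where $m,n\ge1$ and $m+n\ge3$. In $H^0(\mathsf B_\infty)=\mathsf B$, the generators $\xi_{2,1}$ and $\xi_{1,2}$ are the product and coproduct.

**(B2)** [MV, Theorem 82 of the arXiv version] The linearisation of the Maurer–Cartan equation at any bialgebra structure, over any commutative $K$-algebra, is the Gerstenhaber–Schack differential of that bialgebra. In particular $\ell_1=d_{GS}$.

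As in [Me], the generators are normalised so that the identification in (B2) is an equality.

### 2.3. Universal quantizations

For $\mathbf a\in\mathbb Z_{\ge0}^m$, put $|\mathbf a|=\sum a_i$, and let $e_{\mathbf a}$ be the averaging idempotent of $S_{a_1}\times\dots\times S_{a_m}$. Then $A^{\otimes m}=\bigoplus_{\mathbf a}e_{\mathbf a}V^{\otimes|\mathbf a|}$. So a universal formula for a map $A^{\otimes m}\to A^{\otimes n}$ is a matrix of graphs, that is, an element of
$$
\mathsf E(m,n)=\prod_{w\ge0}\ \prod_{\mathbf a\in\mathbb Z_{\ge0}^m,\ \mathbf b\in\mathbb Z_{\ge0}^n}e_{\mathbf b}\,\mathsf G_w(|\mathbf a|,|\mathbf b|)\,e_{\mathbf a}. \tag{3}
$$
By (1), in each weight these matrices have finitely many nonzero entries in every row and column. Multiplication and tensor product of matrices therefore make $\mathsf E$ a dg prop. The prop $H^0(\mathsf E)$ consists of the same matrices with entries in the prop of Lie bialgebras.

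A **universal quantization** is a morphism of props $Q:\mathsf B\to H^0(\mathsf E)$ with the following classical limit.

* In weight $0$, the product and coproduct are those of $S(V)$.
* In weight $1$, the entry $V\otimes V\to V$ of the product is a nonzero multiple of $\kappa_{2,1}$, and the entry $V\to V\otimes V$ of the coproduct is a nonzero multiple of $\kappa_{1,2}$.

Universal polydifferential operators are matrices of this kind, so the definition includes the quantizations of [Me] and [MW]. If $\gamma$ is a Lie bialgebra structure on $V$, substituting $\hbar\gamma$ for the vertices gives a bialgebra structure $Q(\hbar\gamma)$ on $A[[\hbar]]$.

> **Theorem.** Let $Q$ be a universal quantization. For every graded vector space $V$ there is an $L_\infty$-quasi-isomorphism
> $$F:(\mathfrak l,\{\,,\})\longrightarrow(\mathfrak g,\ell_\bullet),$$
> given by graph formulas independent of $V$, which lifts $Q$. That is, for every Lie bialgebra structure $\gamma$ on $V$,
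> $$\rho_0+\sum_{k\ge1}\frac{\hbar^k}{k!}F_k(\gamma,\dots,\gamma)=Q(\hbar\gamma).\tag{4}$$

Universal quantizations exist by Etingof and Kazhdan [EK] (see also [EE]), so the theorem implies that $\mathfrak g$ is formal. Their existence is not used in the proof.

### 2.4. Classical input

**(K1)** Let $\mathrm{Bar}$ and $\mathrm{Cobar}$ be the bar and cobar complexes of $A$ with trivial coefficients, with terms $A^{\otimes m}$ for $m\ge1$. Then
$$\pi:\mathrm{Bar}\to\Lambda^{\ge1}V\qquad\text{and}\qquad\iota:\Lambda^{\ge1}V\to\mathrm{Cobar}$$
are quasi-isomorphisms, where $\Lambda^{\ge1}V$ has zero differential. This is the Koszul computation of $\operatorname{Tor}^{A}(K,K)$ and $\operatorname{Cotor}_{A}(K,K)$. The omitted term $m=0$ is a direct summand of each complex.

**(K2)** [GK] The complex of rooted trees with $r$ labelled leaves, which is the arity $r$ part of the $L_\infty$ operad, has cohomology only in degree $0$.

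In fact (K2) follows from (K1) by induction on $r$. Filter by the number of branches attached to the path from leaf $1$ to the root. The associated graded complex is a sum of tensor products of smaller tree complexes with the complex of ordered partitions of the set of branches. The latter is a multilinear part of the normalised cobar complex, so it has cohomology only where all blocks are singletons.

## 3. The graph complex

**Lemma 1.** *$H^i(\mathsf G)=0$ and $H^i(\mathsf E)=0$ for $i<0$.*

*Proof.* By (3), $\mathsf E(m,n)$ is a product of direct summands of the finite-dimensional complexes $\mathsf G_w(r,s)$. It suffices to treat these.

Call a vertex *mixed* if it has at least two inputs and at least two outputs. Call an edge between two vertices a *neck* if it is the only output of its source and the only input of its target. No vertex is bivalent, so distinct necks share no vertex. Contracting a neck produces a mixed vertex, and a mixed vertex expands into a neck in exactly one way. Neither operation changes whether another edge is a neck.

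For a graph $\Gamma$, let $\bar\Gamma$ be the graph obtained by contracting all necks. Let $P(\Gamma)$ be the number of directed paths from an input leg to an output leg. Every edge lies on such a path. Consider a term of $\delta\Gamma$, in which a vertex $v$ splits into $v'\to v''$. There are three cases.

1. *The vertex $v'$ has another output and $v''$ has another input.* The paths that entered $v$ by that input and left by that output disappear, and no path is created. So $P$ strictly decreases.
2. *Exactly one of these two conditions holds.* Then $P$ is unchanged. By symmetry, assume that $v'$ has no other output. Each of $v,v',v''$ has at least two inputs, so no edge entering them is a neck. The outputs of $v''$ are exactly those of $v$. Hence the set of necks is unchanged, and $\bar\Gamma$ gains one vertex.
3. *Neither holds.* Then $v$ is mixed and has been expanded into a neck. Both $P$ and $\bar\Gamma$ are unchanged.

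Filter by the pair $(-P(\Gamma),\ \#\text{vertices of }\bar\Gamma)$, ordered lexicographically. The filtration is finite, and only case 3 survives in the associated graded complex. That complex is therefore
$$
\bigoplus_{\bar\Gamma\text{ without necks}}\Big(\bigotimes_{v\in\bar\Gamma}C_v\Big)_{\operatorname{Aut}\bar\Gamma}.
$$
If $v$ is not mixed, $C_v$ is one-dimensional. If $v$ is mixed, $C_v$ is the acyclic complex $K\cdot(\text{vertex})\xrightarrow{\pm1}K\cdot(\text{neck})$. Taking coinvariants of a finite group is exact, so every summand with a mixed vertex is acyclic.

Let $\mathsf N$ be the span of the remaining graphs, those with no mixed vertices and no necks. They admit only splittings of case 2, and these create neither mixed vertices nor necks. So $\mathsf N$ is a subcomplex, and we have shown that $\mathsf G/\mathsf N$ is acyclic.

In a graph of $\mathsf N$, each vertex has a single input or a single output, and no edge runs from a vertex of the second kind to one of the first. So the graph is a forest branching away from the input legs, followed by a forest merging into the output legs. Cutting between the two forests gives
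$$
\mathsf N(r,s)\cong\bigoplus_j\mathsf T(j,s)\otimes_{S_j}\mathsf T(j,r)^{\mathrm{op}}.
$$
Here $\mathsf T(j,s)$ is the complex of forests with $j$ labelled leaves and $s$ labelled roots, and "op" reverses the edges. Each $\mathsf T(j,s)$ is a sum of tensor products of tree complexes. By (K2) and the Künneth formula, $\mathsf N$ has cohomology only in degree $0$. ∎

## 4. The cohomology of $\mathfrak g$

Let $*$ be the convolution product on $\operatorname{Hom}(A^{\otimes m},A^{\otimes n})$, so that $(g*f)(a)=\sum g(a')f(a'')$. Put $u_{m,n}=\Delta^{(n)}\mu^{(m)}$. For $\phi\in\mathfrak l_{m,n}$ and $f\in\mathfrak g_{m,n}$, define
$$
\widehat\phi=u_{m,n}*(\iota\phi\pi)\in\mathfrak g_{m,n},\qquad p(f)=\pi f\iota\in\mathfrak l_{m,n}.
$$
Since $\pi$ kills every tensor with a factor $1$, we have
$$
\widehat\phi(v_1,\dots,v_m)=\phi(v_1\wedge\dots\wedge v_m)\qquad\text{for }v_i\in V. \tag{5}
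$$

**Lemma 2.** *The maps $\phi\mapsto\widehat\phi$ and $p$ are chain maps between $(\mathfrak l,0)$ and $(\mathfrak g,d_{GS})$. They induce mutually inverse isomorphisms on cohomology.*

*Proof.* Write (2) as $b=\sum_{i=0}^{m+1}(-1)^id^i$. Define $\bar d^i$ by the same formulas, with $\Delta^{(n)}$ replaced by the counit. Then
$$
d^i(g*f)=d^ig*\bar d^if,\qquad d^iu_{m,n}=u_{m+1,n}.
$$
The first identity is immediate for $i=0$. It holds for $1\le i\le m$ because $\mu$ is a coalgebra map, and for $i=m+1$ because $A$ is commutative. The second holds because $\mu$ is associative and $\Delta^{(n)}$ is an algebra map. Since $A$ is also cocommutative, the mirror identities hold for $b'$.

Hence $f\mapsto u_{m,n}*f$ is a chain map to $\mathfrak g$ from the product total complex $\operatorname{Hom}(\mathrm{Bar},\mathrm{Cobar})[2]$. It is an isomorphism, because $u_{m,n}$ has the convolution inverse $\Delta^{(n)}\circ\text{antipode}\circ\mu^{(m)}$.

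Over a field, the quasi-isomorphisms in (K1) are homotopy equivalences. So $\phi\mapsto\iota\phi\pi$ is a homotopy equivalence $\mathfrak l\to\operatorname{Hom}(\mathrm{Bar},\mathrm{Cobar})[2]$, and $\phi\mapsto\widehat\phi$ is a quasi-isomorphism.

Next, $(bf)\iota=0$ for every $f$. Indeed, as $A$ is commutative, antisymmetrisation kills each inner term of (2) and makes the two outer terms cancel. In the same way $\pi(b'f)=0$. So $p$ is a chain map. Finally, $p(\widehat\phi)=\phi$ by (5). ∎

## 5. Proof of the theorem

### Step 1. Lifting $Q$

We construct a morphism of dg props $\Phi:\mathsf B_\infty\to\mathsf E$ with $H^0(\Phi)=Q$, by induction on $m+n$. Let $\Phi(\xi_{2,1})$ and $\Phi(\xi_{1,2})$ be any representatives of the product and coproduct of $Q$.

Let $m+n\ge4$. For degree reasons, $\partial\xi_{m,n}$ involves only generators with fewer than $m+n$ legs. So $\Phi(\partial\xi_{m,n})$ is already defined, and it is a cocycle of degree $4-m-n$. If $m+n=4$, it is exact because $Q$ satisfies the relations of $\mathsf B$. If $m+n>4$, it is exact by Lemma 1. Choose $\Phi(\xi_{m,n})$ with $\delta\Phi(\xi_{m,n})=\Phi(\partial\xi_{m,n})$.

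### Step 2. The morphism $F$

Let $R$ be a test algebra and $x=(D,\gamma)\in(\mathfrak m\otimes\mathfrak l)^1$. Substituting $\gamma$ for the vertices defines an $R$-linear action $\mathrm{ev}_\gamma$ of the graded prop $\mathsf E$ on $R\otimes A$. On each input the sums are finite, by (1) and the nilpotence of $\mathfrak m$. Let $D_A$ be the derivation of $R\otimes A$ extending $D$. Set
$$
F(x)=(D_A,\ \mathrm{ev}_\gamma\circ\Phi-\rho_0).
$$

Graphs without vertices have degree and weight $0$, so they contribute exactly $\rho_0$. Hence $F(x)=\sum_{k\ge1}F_k(x,\dots,x)/k!$, with $F_k$ as follows. For $m+n\ge3$, the $(m,n)$-component of $F_k(x_1,\dots,x_k)$ is obtained by placing $x_1,\dots,x_k$ in all orders on the vertices of the $k$-vertex part of $\Phi(\xi_{m,n})$. The $(1,1)$-component occurs only in $F_1$ and is $D\mapsto D_A$.

By (1), the $k$-vertex part of $\Phi(\xi_{m,n})$ has the single weight $k+m+n-3$. Its matrix therefore has finite columns, and $F_k$ takes values in $\mathfrak g$ with no finiteness assumption on $V$.

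Suppose that $x$ is Maurer–Cartan. Then $\gamma$ is a dg action of $\mathsf G$ on $(R\otimes V,d_R+D)$. Reading this entry by entry, $\mathrm{ev}_\gamma$ is a dg action of $\mathsf E$ on $(R\otimes A,d_R+D_A)$. Composing with $\Phi$ gives a dg action of $\mathsf B_\infty$, so $F(x)$ is Maurer–Cartan. Thus $F$ is an $L_\infty$-morphism.

An ordinary Lie bialgebra structure kills all graphs of negative degree and all boundaries. Evaluation at it therefore factors through $H^0(\mathsf E)$. Since $H^0(\Phi)=Q$, this proves (4).

### Step 3. On cohomology, $F_1$ is diagonal

For $m+n\ge3$, the $(m,n)$-component of $pF_1$ involves only the entry $V^{\otimes m}\to V^{\otimes n}$ of the one-vertex part of $\Phi(\xi_{m,n})$. A graph in this entry has $m+n$ legs. It has degree $3-m-n$, so its vertex has valence $m+n$. It is therefore the corolla $\kappa_{m,n}$. Hence there are scalars $c_{m,n}\in K$, independent of $V$, such that
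$$
(pF_1x)_{m,n}=c_{m,n}\,x_{m,n}\qquad(m,n\ge1).
$$
Here $c_{1,1}=1$, and $c_{2,1}$ and $c_{1,2}$ are nonzero by the classical limit condition on $Q$. By Lemma 2, it remains to show that every $c_{m,n}$ is nonzero.

### Step 4. The scalars are nonzero

An $L_\infty$-morphism induces a Lie algebra morphism on cohomology. Let $\alpha\in\mathfrak l_{2,1}$ and $\phi\in\mathfrak l_{m,n}$, so that $\{\alpha,\phi\}\in\mathfrak l_{m+1,n}$. By Lemma 2 and Step 3, $F_1\alpha$ and $F_1\phi$ are cohomologous to $c_{2,1}\widehat\alpha$ and $c_{m,n}\widehat\phi$. Hence
$$
c_{m+1,n}\,\{\alpha,\phi\}=c_{2,1}\,c_{m,n}\;p\,\ell_2(\widehat\alpha,\widehat\phi). \tag{6}
$$
The scalars do not depend on $V$. So $c_{m,n}\ne0$ implies $c_{m+1,n}\ne0$ as soon as we have one example with $p\,\ell_2(\widehat\alpha,\widehat\phi)\ne0$.

Take $V$ in degree $0$, with basis $x_0,\dots,x_m,z_1,\dots,z_n$, and put $z=z_1\wedge\dots\wedge z_n$. Define
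$$
\alpha(x_0\wedge x_1)=z_1,\qquad \phi(z_1\wedge x_2\wedge\dots\wedge x_m)=z,
$$
and let both maps vanish on the other basis monomials.

Since $\widehat\alpha$ is a cocycle, $(\mu+t\widehat\alpha,\Delta)$ is a bialgebra structure over $K[t]/(t^2)$. By (B2), its Gerstenhaber–Schack differential is $\ell_1+t\,\ell_2(\widehat\alpha,-)$. So, up to sign, the $(m+1,n)$-component of $\ell_2(\widehat\alpha,\widehat\phi)$ is the coefficient $h$ of $t$ in (2), computed for $f=\widehat\phi$ and the product $\mu+t\widehat\alpha$.

We evaluate $h$ on $(x_{\sigma(0)},\dots,x_{\sigma(m)})$ for a permutation $\sigma$, using (5). The outer terms of (2) vanish, since $\widehat\phi$ kills every tuple of $x$'s. The $i$-th inner term contributes only if $\{\sigma(i-1),\sigma(i)\}=\{0,1\}$. In that case, moving this pair to the front is an even permutation, while moving $z_1$ to the first slot of $\widehat\phi$ gives the sign $(-1)^{i-1}$. The contribution is therefore
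$$
(-1)^i(-1)^{i-1}\operatorname{sgn}(\sigma)\,z=-\operatorname{sgn}(\sigma)\,z .
$$
The entries $0$ and $1$ are adjacent in $2\cdot m!$ of the $(m+1)!$ permutations. Hence
$$
(ph)(x_0\wedge\dots\wedge x_m)=-\frac{2}{m+1}\,z\ne0 .
$$
By (6), $c_{m,n}\neq0$ implies $c_{m+1,n}\ne0$.

Now transpose this example. The dual of $S(V)$, taken in each polynomial degree, is the Hopf algebra $S(V^*)$. Transposition exchanges $\mu$ with $\Delta$, $\iota$ with $\pi$, and $b$ with $b'$. It sends $\widehat\alpha,\widehat\phi$ to $\widehat{\alpha^*},\widehat{\phi^*}$, of types $(1,2)$ and $(n,m)$. Apply (B2) to the bialgebra structure $(\mu,\Delta+t\widehat{\alpha^*})$. It shows that the $(n,m+1)$-component of $p\,\ell_2(\widehat{\alpha^*},\widehat{\phi^*})$ is $\pm(ph)^*\ne0$. By the analogue of (6) with $c_{1,2}$ in place of $c_{2,1}$, we conclude that $c_{n,m}\ne0$ implies $c_{n,m+1}\ne0$.

Starting from $c_{1,1}=1$, these two implications give $c_{m,n}\ne0$ for all $m,n\ge1$. Thus $F_1$ is a quasi-isomorphism, and the theorem is proved. ∎
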